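\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}[1][]{\par\noindent{\it Proof#1.}\quad}
\newcommand{\QED}{\quad{\it QED}\par\medskip}
\newcommand{\Dt}{\Delta\tau}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\bf Which Substrates of Given Roughness\\ are Optimal for Wetting?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\sc Abstract:}
For a $1+1$--dimensional SOS interface above a wall that prefers the liquid, we determine at every temperature the range of the wall tension over all substrates of given roughness. Its upper end is explicit, and affine in the roughness up to a critical value. Up to that value it is approached by thin, distant protrusions and attained by no substrate. Beyond it, such protrusions are completely wet. The lower end is the convex envelope of the tensions of the substrates of period two. For rectangular substrates, which De Coninck, Miracle-Sol\'e and Ruiz compared at low temperature, we prove that the tension is concave in the width of the wells at all temperatures, and we locate the optimal width for large periods.
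\\[3pt]
{\sc Key words:} SOS models, wetting, roughness, Wenzel law, optimal bounds, transfer operators.
\end{quote}

\section{Introduction}

The wetting of a solid $W$ by a liquid $B$, in coexistence with its vapor $A$, is governed by the difference of wall tensions $\Dt=\tau_{AW}-\tau_{BW}$. For isotropic media it fixes the contact angle through Young's equation
$$\tau_{AB}\cos\theta=\Dt .$$
Let the area of the solid be $r$ times that of its projection. Wenzel's rule \cite{W} then predicts
$$\Dt\simeq r\,\Dt_0 ,$$
where $\Dt_0$ refers to the flat wall. The rule ignores how the additional area is arranged. Among all substrates of roughness $r$, which are the best and the worst wetted, and how much do they differ?

We answer this question for the solid-on-solid (SOS) model in $1+1$ dimensions.

The closest earlier work is that of De Coninck, Miracle-Sol\'e and Ruiz \cite{DMR}, who raised the problem in this model. They compared rectangular substrates of period $a$ with wells of depth $b$ and variable width $c$. Their theorem states that $\Dt$ is smallest for $c=1$, increases up to a width close to $a/2$, and then decreases. It rests on a cluster expansion, and requires shallow wells and an inverse temperature that grows linearly with $a$. They left more general systems open.

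Low temperature expansions also give Wenzel's rule for the Ising model \cite{BDKZ,BDK}, and its extensions to heterogeneous and random substrates \cite{DMR2,DDMR}. Swain and Parry \cite{SP} solved a restricted SOS model on a wall of period two. In macroscopic capillarity, where thermal fluctuations are absent, the effective tension is given by a cell problem \cite{AD,FK}, and particular geometries of equal roughness have been compared \cite{DDH}. We know of no earlier solution of the optimization over all profiles at positive temperature.

Let $J$ be the energy per unit length of the interface, and $J'\in(0,J)$ the preference of the wall for the liquid. When the flat wall is partially wet, we prove that
\begin{equation}\label{main}
\sup_W\Dt(W)=\min\Big\{\tau_{AB},\ \Dt_0+(r-1)\sigma\Big\},
\end{equation}
where the supremum is over all periodic substrates of roughness $r$, and
\begin{equation}\label{sigma}
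\sigma=J'+\frac1\beta\min\Big\{0,\ \log\big(e^{\beta(J-J')}-1\big)\Big\}.
\end{equation}
We decide when the supremum is attained, find the infimum, and show that the values of $\Dt$ are dense between the two. Within the rectangular family, we prove that $\Dt$ is concave in $c$ for every temperature, period and depth.

Section~2 recalls the model, and Section~3 expresses the wall tension through two operators. Section~4 contains the optimal bounds. Rectangular substrates are compared in Section~5, and Section~6 gives concluding remarks. A lemma on boundary conditions is proved in the Appendix.

\section{The model}

We use the model of \cite{DMR}. A substrate $W$ is a sequence of integer heights $\bar h_i$ with some period $a$. Its steps and its roughness are
$$s_i=\bar h_i-\bar h_{i-1},\qquad r=1+\frac1a\sum_{i=1}^a|s_i| .$$
An interface $\Gamma$ is a sequence of integers $h_i\ge\bar h_i$, $0\le i\le N$, with $h_0=\bar h_0$ and $h_N=\bar h_N$. Both sequences are drawn as polygonal lines, made of horizontal unit segments joined by vertical ones. The energy is
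$$H_N=J_{AB}|\Gamma\setminus W|+J_{AW}|\Gamma\cap W|+J_{BW}|W\setminus\Gamma| .$$
The tension $\tau_{AW}$ is the corresponding free energy per column, and $\tau_{BW}=rJ_{BW}$.

Put $J=J_{AB}$ and $J'=J_{AW}-J_{BW}$. Throughout the paper $0<J'<J$, and $\beta>0$ is arbitrary. (If $J'\ge J$, contacts are not rewarded and every substrate is completely wet.) We write
$$t=e^{-\beta J},\qquad g=e^{-\beta J'},\qquad w=g/t,\qquad\text{so that}\quad t<g<1<w .$$
Then
\begin{equation}\label{Z}
\Dt(W)=J-\lim_{N\to\infty}\frac{\log Z_N}{\beta N},\qquad
Z_N=\sum_\Gamma t^{\sum_i|h_i-h_{i-1}|}\,w^{|\Gamma\cap W|}.
\end{equation}

The free interface is described by
$$\lambda(z)=\frac{1-t^2}{(1-tz)(1-t/z)},$$
which equals $\sum_{n\in\mathbb Z}t^{|n|}z^n$ for $t<z<1/t$. With $\lambda_1=\lambda(1)$, the tension of a horizontal interface is $\tau_{AB}=J-\beta^{-1}\log\lambda_1$. One always has $\Dt\le\tau_{AB}$, and $W$ is called {\it completely wet} when equality holds. The relation between $\Dt$ and the contact angle in this model is established in \cite[Section 3]{DMR}.

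The solution for the flat wall is classical \cite{Bu,Ch} and is recovered below. Let
$$q=\frac g{w-1}>t .$$
If $q\ge1$, then $\Dt_0=\tau_{AB}$. If $q<1$, that is if $e^{\beta J}>1+e^{\beta J'}$, then
$$\Dt_0=J-\frac1\beta\log\lambda_0<\tau_{AB},\qquad \lambda_0=\lambda(q)=w\,\frac{1-t^2}{1-tq}>w .$$

A {\it rectangular} substrate has $\bar h_i=0$ for $0\le i<c$ and $\bar h_i=b$ for $c\le i<a$. Its roughness $r=1+2b/a$ does not depend on $c$. It is called a {\it single hole} if $c=1$, a {\it single protrusion} if $c=a-1$, and a {\it comb} of depth $b$ if $a=2$. When $a\to\infty$ at fixed $r$, the period runs over the values for which $b=(r-1)a/2$ is an integer.

\section{Operator representation of the wall tension}

We measure the height of the interface from the wall, and consider real functions on $\mathbb N=\{0,1,\dots\}$ with the scalar product
$$\la f,f'\ra=wf(0)f'(0)+\sum_{x\ge1}f(x)f'(x).$$
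Let $\delta$ be the indicator of $\{0\}$, and $e_z(x)=z^x$. Inequalities between functions are pointwise, and $\spr$ denotes the spectral radius. Define
\begin{align*}
Tf(x)&=wt^xf(0)+\sum_{y\ge1}t^{|x-y|}f(y),\\
Sf(0)&=gf(0),\qquad Sf(x)=f(x-1)\quad(x\ge1).
\end{align*}
The operator $T$ is self-adjoint, and the adjoint of $S$ is
$$S^*f(0)=gf(0)+f(1)/w,\qquad S^*f(x)=f(x+1)\quad(x\ge1).$$
All three are bounded and have nonnegative kernels.

Suppose the wall rises by $s\ge0$, and the interface is at distance $x$ from it before the step and $y$ after. The vertical segment of $\Gamma$ has length $|y+s-x|$, of which $(s-x)_+$ lies on the wall. The weight of the step is therefore $t^{|y+s-x|}w^{(s-x)_++\delta(y)}$, which is the kernel of $S^sT$. A falling step gives the adjoint. Hence
\begin{equation}\label{K}
Z_N=(K_{s_1}\cdots K_{s_N})(0,0),\qquad K_s=S^sT,\quad K_{-s}=TS^{*s}\quad(s\ge0).
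\end{equation}

Summing geometric series gives $T\delta=we_t$ and, for $0<z\le1$, $z\ne t$,
\begin{align}
Te_z&=\lambda(z)e_z+\Big(w-\frac z{z-t}\Big)e_t,\label{Te}\\
S^{*s}e_z&=z^se_z+\gamma_s(z)\,\delta,\qquad
\gamma_s(z)=\Big(g-z+\frac zw\Big)\sum_{j=0}^{s-1}z^jg^{s-1-j}.\label{Se}
\end{align}
Since $q-q/w=t$, the last term of \eqref{Te} vanishes at $z=q$, and $\gamma_s(q)>0$ for $s\ge1$. We shall also use
\begin{equation}\label{ws}
\|S^sf\|^2=\|f\|^2+(w_s-w)f(0)^2,\qquad w_s=wg^{2s}+\sum_{j=0}^{s-1}g^{2j}.
\end{equation}
The sequence $w_s$ is bounded. For $s\ge1$, $w_s\le w$ if and only if $w(1-g^2)\ge1$.

\begin{lemma}\label{flat}
The essential spectrum of $T$ is $[1/\lambda_1,\lambda_1]$. If $q\ge1$, $T$ has no eigenvector. If $q<1$, its only eigenvector is $\psi=e_q$, with eigenvalue $\lambda_0>\lambda_1$.
\end{lemma}

\pf One checks that $T^{-1}$ is the Jacobi operator
\begin{equation}\label{jac}
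(1-t^2)\,T^{-1}f(x)=\begin{cases}(1+t^2)f(x)-tf(x-1)-tf(x+1),&x\ge1,\\ \big(f(0)-tf(1)\big)/w,&x=0.\end{cases}
\end{equation}
Up to finite rank its coefficients are constant, which gives the essential spectrum. A square summable solution of the eigenvalue equation for $x\ge1$ is a multiple of some $e_z$ with $0<|z|<1$. The equation at $x=0$ then reads $1-t/z=1/w$, that is $z=q$. \QED

\begin{lemma}\label{bc}
For any bounded profile $\bar h$, periodic or not, there is a constant $C$ such that for all $N\ge1$
$$C^{-1}N^{-2}\lambda_1^N\le Z_N\le\|K_{s_1}\cdots K_{s_N}\|\le CN^6Z_N .$$
\end{lemma}

The proof is in the Appendix. For a substrate of period $a$ it follows that
\begin{equation}\label{spr}
\Dt(W)=J-\frac1{\beta a}\log\spr P,\qquad P=K_{s_1}\cdots K_{s_a},
\end{equation}
and that $\spr P\ge\lambda_1^a$. Note also that $\spr P\ge P(0,0)$.

\section{Optimal bounds at given roughness}

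We begin with the best wetted substrates. If $q<1$, the constant \eqref{sigma} is positive and satisfies
$$e^{-\beta\sigma}=m:=\max(g,q).$$
We then define the critical roughness
$$r_c=1+\frac{\tau_{AB}-\Dt_0}{\sigma},$$
and let $\tau_+(r)$ be the right hand side of \eqref{main}. Thus $r\le r_c$ means $\lambda_0m^{r-1}\ge\lambda_1$. If $q\ge1$, we put $r_c=1$ and $\tau_+(r)=\tau_{AB}$.

\begin{theorem}\label{upper}
For every $\beta>0$ and every rational $r>1$, the supremum of $\Dt$ over the substrates of roughness $r$ is $\tau_+(r)$. More precisely:
\begin{description}
\item[\rm a)] if $r\le r_c$, every substrate of roughness $r$ satisfies
$$\Dt(W)<\Dt_0+(r-1)\sigma ;$$
\item[\rm b)] if $r\le r_c$, the tension of the single protrusion of roughness $r$ tends to $\Dt_0+(r-1)\sigma$ as $a\to\infty$;
\item[\rm c)] if $r>r_c$, this protrusion is completely wet for all large $a$.
\end{description}
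\end{theorem}

An optimal geometry therefore exists for $r>r_c$, and does not exist for $1<r\le r_c$.

The two values of $\sigma$ correspond to two ways of gaining height. The interface may follow a vertical face, at cost $J'$ per unit height. It may also leave the floor at the contact angle and cut the corner, at cost $-\beta^{-1}\log q$. The costs are equal at $w=2$, the known corner filling point of the SOS model \cite{DO,PWCD}. The theorem says that no microscopic structure can make a unit of height cost more than the smaller of the two.

The main step is to flatten the substrate in two passes, removing first all steps of one sign and then the others. The argument uses monotone likelihood ratios, as in the theory of totally positive kernels \cite{Ka}.

\begin{lemma}\label{comp}
Let $q<1$. Let $s_1,\dots,s_N$ be any integers, with total rise $b_+=\sum(s_i)_+$ and total fall $b_-=\sum(-s_i)_+$. Then
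\begin{align}
K_{s_1}\cdots K_{s_N}\psi&\ge g^{b_+}K_{s_1\wedge0}\cdots K_{s_N\wedge0}\,\psi,\label{c1}\\
K_{s_1}\cdots K_{s_N}\psi&\ge q^{b_-}K_{s_1\vee0}\cdots K_{s_N\vee0}\,\psi .\label{c2}
\end{align}
Consequently
\begin{equation}\label{c3}
\la\psi,K_{s_1}\cdots K_{s_N}\psi\ra\ge\lambda_0^N\,m^{\sum|s_i|}\,\|\psi\|^2 .
\end{equation}
\end{lemma}

\pf Put $\partial f(x)=f(x+1)-qf(x)$. Let $\mathcal C_+$ and $\mathcal C_-$ be the cones of bounded nonnegative functions with $\partial f\ge0$ and $\partial f\le0$ respectively. Both contain $\psi$. A shift of the summation variable gives
$$\partial Tf(x)=\sum_{y\ge0}t^{|x-y|}\partial f(y)+\big(tw-q(w-1)\big)t^xf(0).$$
The last term vanishes, so $T$ preserves both cones. Next,
\begin{align*}
\partial Sf(0)&=(1-gq)f(0),&\partial Sf(x)&=\partial f(x-1),\\
\partial S^*f(0)&=\partial f(1)+t\,\partial f(0)-q(g-t)f(0),&\partial S^*f(x)&=\partial f(x+1),
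\end{align*}
for $x\ge1$. Since $gq<1$ and $g>t$, $S$ preserves $\mathcal C_+$ and $S^*$ preserves $\mathcal C_-$.

For $f\in\mathcal C_-$ we have $Sf\ge gf$. Indeed there is equality at $0$, and $f(x-1)\ge f(x)/q\ge gf(x)$ elsewhere. For $f\in\mathcal C_+$ we have $S^*f\ge qf$. This is clear for $x\ge1$, and $S^*f(0)\ge(g+q/w)f(0)=(q+g-t)f(0)$.

These inequalities can be iterated because the kernels are nonnegative. Thus, for $s\ge0$:
\begin{itemize}
\item on $\mathcal C_-$ we have $K_sf\ge g^sTf$, and $K_{-s}$ preserves $\mathcal C_-$;
\item on $\mathcal C_+$ we have $K_{-s}f\ge q^sTf$, and $K_s$ preserves $\mathcal C_+$.
\end{itemize}
Induction from the rightmost factor gives \eqref{c1} and \eqref{c2}.

Now take the scalar product of \eqref{c1} with $\psi$, and move the remaining operators to the other side. Their adjoints are rising steps, so \eqref{c1} applies again and yields $\lambda_0^Ng^{b_++b_-}\|\psi\|^2$. Two applications of \eqref{c2} give the same bound with $q$ in place of $g$. \QED

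\pf[ of Theorem \ref{upper}]
We write $b=(r-1)a/2$ for the total rise in one period, which is also the total fall.

\medskip\noindent{\it Statement a).}
Inequality \eqref{c3} gives $\spr P\ge\lambda_0^am^{2b}$, and we must make this strict. The first pass in Lemma~\ref{comp} gives
\begin{equation}\label{UV}
\la\psi,P^n\psi\ra\ge g^{nb}\la\psi,U^n\psi\ra,\qquad
\la\psi,P^n\psi\ra\ge q^{nb}\la\psi,V^n\psi\ra .
\end{equation}
Here $U$ is a product of $a$ factors $K_s$ and $V$ is a product of $a$ factors $K_{-s}$. In each product the integers $s\ge0$ sum to $b\ge1$.

Suppose $m=g$. We have $S^s\psi\ge g^s\psi$. Moreover $S\psi=q^{-1}\psi-(q^{-1}-g)\delta$ and $T\delta\le w\psi$, so that
$$TS\psi\ge\big[g\lambda_0+(q^{-1}-g)(\lambda_0-w)\big]\psi .$$
The bracket exceeds $g\lambda_0$. In $U^2$, at least one factor $S$ has a factor $T$ immediately on its left. Hence $U^2\psi\ge(1+\varepsilon)(\lambda_0^ag^b)^2\psi$ for some $\varepsilon>0$, and \eqref{UV} gives the strict inequality.

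Suppose $m=q$. By \eqref{Te} and \eqref{Se},
$$K_{-s}e_z=\lambda(z)z^se_z+\alpha_s(z)e_t ,$$
where $\alpha_s$ is smooth near $q$, $\alpha_0(q)=0$, and $\alpha_s(q)>0$ for $s\ge1$. Therefore
$$Ve_z=\mu(z)e_z+\sum_{i=1}^ac_i(z)v_i,\qquad\mu(z)=\lambda(z)^az^b ,$$
where $v_i>0$ is the image of $e_t$ under the first $i-1$ factors of $V$. The $c_i$ are smooth, and the $c_i(q)$ are nonnegative and not all zero. Fix $z_1\in(t,q)$. Since $e_t\le e_{z_1}$ and $K_{-s}e_{z_1}\le Ce_{z_1}$, we have $v_i\le Ce_{z_1}$.

The function $\xi\mapsto\log\lambda(e^{-\xi})$ is convex. Its derivative at $\xi=-\log q$ is thus at least
$$\frac{\log(\lambda_0/\lambda_1)}{-\log q}=r_c-1\ge r-1>\frac ba .$$
Hence $\mu'(q)<0$. For $z=q-\varepsilon$ with $\varepsilon$ small, we obtain
$$Ve_z\ge\big(\mu(q)+2c\varepsilon\big)e_z+v-C\varepsilon e_{z_1},$$
where $c>0$, $C$ and the function $v=\sum c_i(q)v_i>0$ do not depend on $\varepsilon$. There is an $x_1$, also independent of small $\varepsilon$, beyond which $Ce_{z_1}\le ce_z$. On $[0,x_1]$ we have $v\ge C\varepsilon$ if $\varepsilon$ is small. So $Ve_z\ge(\mu(q)+c\varepsilon)e_z$. As $\psi\ge e_z$, \eqref{UV} gives $\spr P>\lambda_0^aq^{2b}$.

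\medskip\noindent{\it Statement b).}
For the single protrusion, $P=TS^{*b}T^{a-2}S^bT$. By \eqref{Se}, $\|S^{*b}\psi\|\le Cbm^b$, and by \eqref{ws}, $\|S^b\|\le C$. Lemma~\ref{flat} then gives
$$\|P\|\le\lambda_0^2\Big(\lambda_0^{a-2}\frac{\|S^{*b}\psi\|^2}{\|\psi\|^2}+\lambda_1^{a-2}\|S^b\|^2\Big)
\le Cb^2\big(\lambda_0m^{r-1}\big)^a ,$$
where we used $r\le r_c$. Together with a), this proves b).

\medskip\noindent{\it Statement c).}
We construct a positive function $f$ such that $Pf\le\lambda_1^af$. This implies $P^n(0,0)\le\lambda_1^{an}$, which is complete wetting. Constants below do not depend on $a$, and $o(1)$ refers to $a\to\infty$, uniformly in the heights.

Choose $\eta\in(t,1)$ such that, with $m$ now denoting $\max(g,\eta)$,
\begin{equation}\label{eta}
Te_\eta\le\lambda(\eta)e_\eta,\qquad\lambda(\eta)m^{r-1}<\lambda_1 .
\end{equation}
If $q<1$, take $\eta=q$. If $q\ge1$, any $\eta$ close enough to $1$ will do, by \eqref{Te} and $\lambda'(1)=0$.

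Measure heights from the top of the protrusions, which occupy columns $0$ and $a$. Write $\lambda_1^{-a}P=Q+E$, where $E$ collects the paths that touch the floor of the well. By \eqref{Se} and \eqref{eta}, $K_{-b}T^k\delta\le Cbm^b\lambda(\eta)^ke_\eta$. Apply this on both sides of a contact with the floor, and sum over the position of the contact:
\begin{equation}\label{E}
E(y,y')\le Cab^2\Big(\frac{\lambda(\eta)m^{r-1}}{\lambda_1}\Big)^a\eta^{y+y'}=o(1)\,\eta^{y+y'}.
\end{equation}

Let $p(x)=t^{|x|}/\lambda_1$, a probability on $\mathbb Z$, and let $p_n$ be its $n$th convolution power. Then $\max p_n\to0$. A step between the height $y\ge0$ on a protrusion and the height $x<0$ beside it has weight $t^{y+|x|}w^{|x|}=t^yg^{|x|}$. Dropping the floor constraint, we get for $f\ge0$
\begin{align}
Qf(y)&\le\sum_{x\in\mathbb Z}\big[p(y-x)+t^yg^{|x|}\big](p_{a-2}*u)(x),\label{Q}\\
u(x)&=\sum_{y'\ge0}\big[p(x-y')+wt^{y'}g^{|x|}\big]f(y').\nonumber
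\end{align}
The second term in $u$ also covers the contact at $y'=0$, because $t<g$.

Define $z\in(t,1)$ by $(\lambda(z)/\lambda_1)^a=5/4$. Then $z\to1$. Since $\log(\lambda(e^{-\xi})/\lambda_1)$ is asymptotically quadratic in $\xi$, we have $(\lambda(z^2)/\lambda_1)^a\to(5/4)^4<5/2$. The function $f_0(y)=(1-z^y/4)^2$ is nonnegative on $\mathbb Z$ and at most $1$ on $\mathbb N$. For $y\ge0$ and large $a$,
\begin{equation}\label{f0}
(p_a*f_0)(y)-f_0(y)\le-\tfrac18z^y+\tfrac3{32}z^{2y}\le-\tfrac1{32}z^y .
\end{equation}
Take $f=f_0+Le_\eta$ on $\mathbb N$, with $L=2\sum_{x\in\mathbb Z}g^{|x|}$. Then $u\le p*(f_01_{\mathbb N})+Cm^{|\cdot|}$, and in particular $p_{a-2}*u\le1+o(1)$. So \eqref{Q} gives
$$Qf(y)\le(p_a*f_0)(y)+C\,(p_{a-1}*m^{|\cdot|})(y)+\big(L/2+o(1)\big)t^y .$$
The second convolution is $o(1)$. It is also at most $\frac52z^{2y}$, since $m^{|x|}\le z^{2x}$ on $\mathbb Z$ for large $a$. By the geometric mean of these two bounds, it is $o(1)z^y$. Adding \eqref{E} and using \eqref{f0}, we find
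$$(Q+E)f(y)\le f_0(y)-\big(\tfrac1{32}-o(1)\big)z^y+\big(L/2+o(1)\big)\eta^y\le f(y)$$
for large $a$. \QED

We turn to the worst wetted substrates. Let $\epsilon(s)$ be the value of $\Dt$ for the comb of depth $s$, with $\epsilon(0)=\Dt_0$. Its convex envelope is
$$\tau_-(r)=\inf\big\{\alpha\epsilon(s)+(1-\alpha)\epsilon(s'):\ \alpha s+(1-\alpha)s'=r-1\big\},$$
where $s,s'\in\mathbb N$ and $0\le\alpha\le1$. For $|\mu|>\|T\|$ we put
$$G(\mu)=\frac1{1-w(1-t/z)},\qquad\text{where }\lambda(z)=\mu,\quad0<z<1 .$$

\begin{theorem}\label{lower}
For every $\beta>0$ and every rational $r>1$:
\begin{description}
\item[\rm a)] the infimum of $\Dt$ over the substrates of roughness $r$ is $\tau_-(r)$, and the values of $\Dt$ are dense in $[\tau_-(r),\tau_+(r)]$;
\item[\rm b)] if $w(1-g^2)\ge1$, then $\tau_-(r)=\Dt_0$, and this is the limit of the tension of the single hole as $a\to\infty$;
\item[\rm c)] if $w(1-g^2)<1$ and $s\ge1$, then $\epsilon(s)=J-\beta^{-1}\log\Lambda_s$, where $\Lambda_s$ is the unique solution $\Lambda>\|T\|$ of
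\begin{equation}\label{comb}
G(\Lambda)+G(-\Lambda)=\frac{2w_s}{w_s-w},
\end{equation}
and $\Lambda_s=\lambda_1$ if there is no solution. If moreover $q<1$, then $\tau_-(r)<\Dt_0$.
\end{description}
\end{theorem}

\pf The period operator of a comb is $K_s^*K_s$, so $\epsilon(s)=J-\beta^{-1}\log\|K_s\|$. The bound $\spr P\le\prod\|K_{s_i}\|$, an elementary case of the chessboard estimate \cite{FILS}, gives
\begin{equation}\label{chess}
\Dt(W)\ge\frac1a\sum_{i=1}^a\epsilon(|s_i|)\ge\tau_-(r).
\end{equation}
Given two substrates $W'$, $W''$ and a rational $\alpha\in[0,1]$, form a period of $\alpha n$ columns of $W'$ followed by $(1-\alpha)n$ columns of $W''$. We choose $n$ so that each part consists of whole periods. Then $P=P'P''$ and
$$P'(0,0)P''(0,0)\le\spr P\le\|P'\|\,\|P''\| .$$
By Lemma~\ref{bc}, the tension tends to $\alpha\Dt(W')+(1-\alpha)\Dt(W'')$ as $n\to\infty$. The roughness is exactly the corresponding mean. Mixing two combs shows that \eqref{chess} is sharp, and mixing two nearly extremal substrates gives the density. This proves a).

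In case b), $\|S\|\le1$ by \eqref{ws}, so that $\epsilon(s)\ge\Dt_0$. For the single hole, the paths that cross the hole horizontally at the level of its rim give $P(0,0)\ge wT^{a-2}(0,0)$. Hence $\limsup\Dt\le\Dt_0$.

In case c), \eqref{ws} shows that
$$K_s^*K_s=T^2+\frac{w_s-w}{w^2}\,\la T\delta,\cdot\,\ra\,T\delta$$
is a positive perturbation of $T^2$ of rank one. A number $\Lambda^2>\|T\|^2$ is in its spectrum if and only if
\begin{equation}\label{rank}
\frac{w_s-w}{w^2}\,\la\delta,T^2(\Lambda^2-T^2)^{-1}\delta\ra=1 .
\end{equation}
The left side is strictly decreasing in $\Lambda$. From \eqref{Te} and $T\delta=we_t$ one finds $\la\delta,\mu(\mu-T)^{-1}\delta\ra=wG(\mu)$, which turns \eqref{rank} into \eqref{comb}. If $q<1$, the left side of \eqref{rank} diverges at $\lambda_0$. Then $\Lambda_s>\lambda_0$ and $\epsilon(s)<\Dt_0$ for all $s\ge1$. \QED

The condition in b) holds at all low temperatures. In case c) with $q<1$, roughness can hinder wetting although the wall prefers the liquid. An effect of this kind has been found in density functional calculations \cite{Ma}.

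\begin{remark}\rm
Lemma~\ref{bc}, \eqref{c3} and \eqref{chess} do not use periodicity. For any bounded profile of mean roughness $r$, in particular a random one, all limit points in \eqref{Z} therefore lie in $[\tau_-(r),\tau_+(r)]$. When $w(1-g^2)\ge1$, the two ends are the limits of the single hole and the single protrusion. The simulations of \cite{TUBD}, as discussed in \cite{DMR}, placed random substrates between these two geometries.
\end{remark}

\section{Comparison of rectangular geometries}

We now fix $a$ and $b\ge1$, and write $\Dt(r,c)$ for the tension of the rectangular substrate with wells of width $c$. When $q<1$, let
\begin{align*}
\ell&=\frac t{(1-t)(w-1-g)},\qquad B=\ell w(g-t)\sum_{j=0}^{b-1}q^jg^{b-1-j},\\
A&=\frac b{1-q}+\sum_{x=1}^{b-1}(x-\ell)g^{b-x}+\ell\,(w-1-wg^b).
\end{align*}

\begin{theorem}\label{rect}
For every $\beta>0$:
\begin{description}
\item[\rm a)] if $2\le c\le a-2$, then
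$$\Dt(r,c-1)+\Dt(r,c+1)\le2\Dt(r,c),$$
and the inequality is strict unless $\Dt(r,c)=\tau_{AB}$;
\item[\rm b)] if $w(1-g^2)\ge1$ and the single hole is not completely wet, then $\Dt(r,1)<\Dt(r,c)$ for $2\le c\le a-1$;
\item[\rm c)] if $q<1$, then $A,B>0$, and for fixed $b$ and all large $a$ every maximizer $c_0$ of $\Dt(r,\cdot)$ satisfies $|c_0-c_*|\le1/2$, where
\begin{equation}\label{cstar}
c_*=\frac a2+1+\frac{\log(A/B)}{\log(\lambda_0/\lambda_1)} .
\end{equation}
\end{description}
\end{theorem}

By a), the tension increases up to an optimal width and decreases afterwards. Unless some width is completely wet, the maximum is attained at one width or at two adjacent ones. In \cite[Theorem 5.1]{DMR}, this monotonicity and the conclusion of b) were obtained for $J>(2b+1)J'$ and $\beta$ above a threshold that grows with $a$.

Let $\beta\to\infty$ in \eqref{cstar}. Then $A\to b$, $B\sim tg^b$ and $\lambda_0/\lambda_1\sim w$, so that
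$$c_*\to\frac a2+2+\frac{(b+1)J'}{J-J'} .$$
For $J>(2b+1)J'$ and odd $a$, the nearest integer is $(a+5)/2$. For even $a$ it is $a/2+2$ if $J>(2b+3)J'$, and $a/2+3$ if $J<(2b+3)J'$. These are the values found in \cite{DMR}, where the period is fixed first and the temperature is then taken low.

The proof rests on the following representation. By Lemma~\ref{flat}, $T$ is positive and invertible. A cyclic permutation in $P=TS^{*b}T^{c-1}S^bT^{a-c}$ gives
$$\Dt(r,c)=J-\frac2{\beta a}\log F(c),\qquad F(c)=\|Y_c\|,\qquad Y_c=T^{\frac{c-1}2}S^b\,T^{\frac{a-c+1}2}.$$
We use this definition of $F$ for all $1\le c\le a+1$. The non-strict part of the next lemma is a standard interpolation inequality of Heinz type, see \cite[Chapter IX]{Bh}.

\begin{lemma}\label{convex}
For $2\le c\le a$ one has $F(c)^2\le F(c-1)F(c+1)$. The inequality is strict if $F(c)^2>\lambda_1^a$.
\end{lemma}

\pf We have $Y_{c\pm1}=T^{\pm1/2}Y_cT^{\mp1/2}$. So $Y_{c-1}^*Y_{c+1}$ is similar to $Y_c^*Y_c$, whose spectral radius is $F(c)^2$. This gives the inequality.

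Suppose that equality holds and that $F=F(c)$ satisfies $F^2>\lambda_1^a$. The operator $S^b$ is an isometry up to finite rank. By Lemma~\ref{flat}, $Y_c$ then differs by finite rank from an operator of norm at most $\lambda_1^{a/2}$. Hence $\mathcal E=\ker(Y_c^*Y_c-F^2)$ is nonzero and finite dimensional.

For $0\ne f\in\mathcal E$, put $f'=Y_cf/F$, $v=T^{1/2}f$ and $v'=T^{1/2}f'$. Then $Y_{c+1}v=Fv'$ and $Y_{c-1}^*v'=Fv$. Since $F^2=F(c-1)F(c+1)$, the vector $v$ must realize the norm of $Y_{c+1}$, and $v'$ that of $Y_{c-1}^*$. They are therefore singular vectors, which means
$$Y_c^*Tf'=\frac{F(c+1)^2}F\,Tf,\qquad Y_cTf=\frac{F(c-1)^2}F\,Tf' .$$
It follows that $Tf\in\mathcal E$. So $\mathcal E$ is invariant under $T$ and contains an eigenvector of $T$. By Lemma~\ref{flat}, $q<1$ and we may take $f=\psi$. The second identity then shows that $f'$ is an eigenvector of $T$ as well. Thus $Y_c^*\psi$, and with it $S^{*b}\psi$, is proportional to $\psi$. This contradicts \eqref{Se}, because $\gamma_b(q)>0$. \QED

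\pf[ of Theorem \ref{rect}]
Statement a) is Lemma~\ref{convex}.

\medskip\noindent{\it Statement b).}
Here $w_b\le w$. By the Cauchy--Schwarz inequality and \eqref{ws},
\begin{align*}
\|S^{*b}f\|^2&=\frac1w\Big(wg^bf(0)+\sum_{x=1}^bg^{b-x}f(x)\Big)^2+\sum_{x>b}f(x)^2\\
&\le\frac{w_b}w\Big(wf(0)^2+\sum_{x=1}^bf(x)^2\Big)+\sum_{x>b}f(x)^2\le\|S^bf\|^2 .
\end{align*}
Hence $F(a+1)=\|S^{*b}T^{a/2}\|\le\|S^bT^{a/2}\|=F(1)$. As $\log F$ is convex, $F(c)\le F(1)$ for all $c$. Equality at an interior point would make $F$ constant. This is excluded by the strict part of Lemma~\ref{convex}, since $F(1)^2>\lambda_1^a$.

\medskip\noindent{\it Statement c).}
Let $\hat\psi=\psi/\|\psi\|$, and let $\Pi$ be the projection on $\hat\psi$. Put $R=(1-\Pi)T/\lambda_0$, whose norm is $\zeta=\lambda_1/\lambda_0<1$. Consider widths with $c-a/2$ bounded, and set
$$x_0=\la\hat\psi,S^b\hat\psi\ra>0,\qquad u=R^{\frac{c-1}2}S^b\hat\psi,\qquad v=R^{\frac{a-c+1}2}S^{*b}\hat\psi .$$
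The vectors $u$ and $v$ are orthogonal to $\hat\psi$ and have norm $O(\zeta^{a/4})$. We can write $\lambda_0^{-a/2}Y_c=Y'+Y''$, where
$$Y'=x_0^{-1}\la x_0\hat\psi+v,\cdot\,\ra\,(x_0\hat\psi+u).$$
The remainder $Y''$ has norm $O(\zeta^{a/2})$, and its range is orthogonal to $\hat\psi$. Thus $\|Y'^*Y''\|=O(\zeta^{3a/4})$, and
\begin{equation}\label{pert}
\lambda_0^{-a}F(c)^2=x_0^2+\|u\|^2+\|v\|^2+O(\zeta^{3a/4}).
\end{equation}

Let $\chi_\mu$ solve the recurrence $T^{-1}\chi_\mu=\mu^{-1}\chi_\mu$ of \eqref{jac}, with $\chi_\mu(0)=1$. We use the spectral theorem for Jacobi operators \cite[Chapter 2]{Te}. It provides a finite measure $\nu$, whose support is the spectrum of $T$, such that $f\mapsto\la\chi_\mu,f\ra$ extends to a unitary map onto $L^2(\nu)$ that transforms $T$ into multiplication by $\mu$. On $I=[1/\lambda_1,\lambda_1]$, the function $\chi_\mu$ is a combination of two Chebyshev polynomials of the second kind, and $|\chi_\mu(x)|\le C(1+x)$. So $\la\chi_\mu,f\ra$ is continuous on $I$ for exponentially decreasing $f$.

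At $\mu=\lambda_1$, the solution is proportional to $\chi(x)=x-\ell$. Direct summation gives
$$\la\chi,\psi\ra=0,\qquad\la\chi,S^b\psi\ra=A,\qquad\la\chi,S^{*b}\psi\ra=-B .$$
Clearly $B>0$. The ratio $S^b\psi/\psi$ is nondecreasing and not constant, and $\chi$ is increasing with $\la\chi,\psi\ra=0$. Hence $A>0$.

Let $M_a=\int_I(\mu/\lambda_0)^{a/2}d\nu(\mu)$. Since $\lambda_1$ belongs to the support of $\nu$, this integral concentrates at $\lambda_1$, and $M_a=\zeta^{a/2+o(a)}$. With $d=c-1-a/2$ and a constant $C_0>0$, we obtain
$$\|u\|^2=M_a\big(C_0A^2\zeta^d+o(1)\big),\qquad\|v\|^2=M_a\big(C_0B^2\zeta^{-d}+o(1)\big).$$
Then \eqref{pert} becomes
$$\lambda_0^{-a}F(c)^2=x_0^2+M_a\Big[2C_0AB\cosh\big((c-c_*)\log\zeta\big)+o(1)\Big].$$
The fractional part of $c_*$ depends only on the parity of $a$. So for large $a$ the minimum of $F$ over $|c-c_*|\le3$ is attained only at integers nearest to $c_*$. By convexity of $\log F$, the same holds for the global minimum. \QED

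\begin{remark}\label{grooves}\rm
Concavity persists for parallel grooves in any dimension, with areas replacing lengths in the energy. Take a torus containing $n$ periods, and any upper cutoff on the heights. The symmetrized transfer matrices $T_1$ and $T_2$ across a well and across a plateau are positive semidefinite, because the kernel $t^{|x-y|}$ is. Let $Y$ be the matrix of the step, and $Y_c=T_1^{(c-1)/2}YT_2^{(a-c-1)/2}$. For $2\le c\le a-2$, H\"older's inequality for Schatten norms gives
$$Z(c)=\operatorname{Tr}(Y_c^*Y_c)^n=\operatorname{Tr}(Y_{c-1}^*Y_{c+1})^n\le\sqrt{Z(c-1)Z(c+1)} .$$
The free energy, and every thermodynamic limit of it, is thus concave in $c$.
\end{remark}

\section{Concluding remarks}

In this model, the roughness confines the wall tension to the interval $[\tau_-(r),\tau_+(r)]$ and imposes no further restriction on the closure of its values. As the temperature goes to zero, the interval tends to $[J',\min(J,rJ')]$, so that Wenzel's value appears as an upper bound. The existence of an optimal geometry depends on the class considered. Rectangular substrates of fixed period and depth have an optimal width at every temperature. Among all substrates there is a best one only above the critical roughness $r_c$, where it is completely wet.

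We have not treated walls with $J'\le0$, for which the inequality $gq\le1$ used in Lemma~\ref{comp} can fail. Formula \eqref{cstar} is proved only for large periods. In higher dimensions we have only the concavity of Remark~\ref{grooves}, and the optimal bounds remain open there, as they do for the Ising model.

\section*{Appendix}

\pf[ of Lemma \ref{bc}]
The middle inequality is immediate from \eqref{K}. Let $H=\max\bar h_i$, and call a point $(i,h)$ {\it low} if $\bar h_i\le h\le H$.

By the local limit theorem, the free paths of $n$ steps from height $H$ to height $H$ have total weight at least $C^{-1}n^{-1/2}\lambda_1^n$. Each of them has a cyclic permutation of its increments that stays at or above $H$. The paths with this property therefore carry at least a fraction $1/n$ of the weight. Moving an endpoint by a bounded amount changes the weight by a bounded factor, and contacts only increase it. So any two low points at horizontal distance $n\ge1$ are joined by admissible paths of total weight at least $C^{-1}n^{-2}\lambda_1^n$. This gives the first inequality.

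Consider now a row sum of $K_{s_1}\cdots K_{s_N}$. The paths with no low point do not touch the wall, and contribute at most $\lambda_1^N$. We classify the others by their first and last low points, in columns $i\le j$. There are $O(N^2)$ classes.

The part of a path before column $i$ can touch the wall only in its last step, and along a bounded length. These parts have total weight at most $C\lambda_1^i$, uniformly in the starting height. Likewise the parts after column $j$ have total weight at most $C\lambda_1^{N-j}$. Replace them by paths starting from $(0,\bar h_0)$ and ending at $(N,\bar h_N)$; if $i=0$ or $j=N$, simply move the endpoint. By the previous paragraph, this loses at most a factor $CN^4$.

Every row sum is thus at most $CN^6Z_N$. The same argument applies to the column sums, and Schur's test gives the last inequality. \QED

\end{document}
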